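\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tb}{\mathrm{tb}}

\begin{document}

\title{Contact surgery diagrams of optimal size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding and Geiges proved that every closed contact $3$-manifold has a contact $(\pm1)$-surgery diagram, and Ding, Geiges and Stipsicz showed that one $(+1)$-surgery is enough. These results do not say how large the diagram has to be.

We determine this up to a constant factor. Suppose that the page of a supporting open book is cut into a disc by $k$ arcs which cross their images under the monodromy in $N-k$ points. Then there is a diagram with a single $(+1)$-surgery and $O(N+k^2\log(2N/k))$ crossings and cusps. This bound is optimal for all $k$ and $N$. In particular, the worst case is quadratic in~$N$.
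\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(Y,\xi)$ is a closed, connected $3$-manifold with a positive, cooriented contact structure. Legendrian links in $(S^3,\xi_{st})$ are given by their fronts in the $(x,z)$-plane of $(\R^3,\ker(dz-y\,dx))$. We write $K(1/d)$ for contact $(1/d)$-surgery on $K$, where $d\in\Z$ and $d=0$ means that no surgery is done. The letters $C$ and $c$ stand for positive universal constants, which may change from line to line.

A {\em diagram} is a generic front of a Legendrian link with a coefficient $1/d$ on each component. It is a {\em $(\pm1)$-diagram} if all coefficients are $\pm1$. Its {\em size} is the number of its crossings and cusps. Two diagrams that miss a set $\Gamma\subset S^3$ are {\em equivalent rel $\Gamma$}, written $\sim$, if the surgered manifolds are contactomorphic by a map that is the identity near $\Gamma$. Two such equivalences will be used repeatedly.

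\begin{lemma}[\cite{DG01}, {\cite[Prop.~2]{DG09}}]\label{lem:moves}
Let $K'$ be a push-off and $U$ a small standard meridian, with $\tb(U)=-1$, of a Legendrian knot $K$. Rel the complement of a neighbourhood of $K$ we have
\begin{itemize}
\item[(i)] $K(1/(d+d'))\sim K(1/d)\cup K'(1/d')$,
\item[(ii)] $K(1/d)\sim K(-1)\cup U(1/(d+1))$.
\end{itemize}
\end{lemma}

Part (ii) follows from (i), since $K'$ becomes Legendrian isotopic to $U$ after $(-1)$-surgery on $K$. Our starting point is the following theorem.

\begin{theorem}[\cite{DG04}, \cite{DGS}]\label{thm:DGS}
Every $(Y,\xi)$ has a $(\pm1)$-diagram. One can arrange that the only component with coefficient $+1$ is an unknot with $\tb=-2$.
\end{theorem}

To make this quantitative we need a measure for $(Y,\xi)$. By Giroux \cite{Gi}, $\xi$ is supported by an open book $(\Sigma,\phi)$. Put $k=b_1(\Sigma)$; we assume $k\geq1$. A {\em basis} of $\Sigma$ is a set $a$ of $k$ disjoint, properly embedded arcs that cut $\Sigma$ into a disc. The {\em complexity} of the open book is
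\[ N=k+\min\#\{\mbox{interior intersection points of $a$ and $\phi(a)$}\}, \]
the minimum being taken over all bases and all isotopies rel endpoints. Up to a bounded factor, this is the number of intersection points in the Heegaard diagram of Honda, Kazez and Mati\'c \cite{HKM}.

\begin{theorem}\label{thm:main}
Suppose that $(Y,\xi)$ is supported by an open book with $b_1(\Sigma)=k$ and complexity $N$.
\begin{itemize}
\item[(a)] $(Y,\xi)$ has a diagram of size at most $Ck^2\log(2N/k)$.
\item[(b)] $(Y,\xi)$ has a $(\pm1)$-diagram of size at most
\[ C\bigl(N+k^2\log(2N/k)\bigr), \]
in which the only component with coefficient $+1$ is an unknot with $\tb=-2$.
\end{itemize}
\end{theorem}

The bound in (b) is optimal in the whole range, even if any number of $(+1)$-surgeries is allowed. The bound in (a) is optimal once $k$ exceeds a universal constant $k_0$.

\begin{theorem}\label{thm:sharp}
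Let $1\leq k\leq N$. Consider the contact manifolds supported by an open book with $b_1(\Sigma)\leq k$ and complexity at most $N$.
\begin{itemize}
\item[(a)] If $k\geq k_0$, then for one of them every smooth rational surgery diagram has at least $ck^2\log(2N/k)$ crossings.
\item[(b)] For one of them every $(\pm1)$-diagram has size at least $c\bigl(N+k^2\log(2N/k)\bigr)$.
\end{itemize}
\end{theorem}

For contact cell decompositions, which appear in the next statement, see \cite{Gi}, \cite{Et}.

\begin{corollary}\label{cor:square}
{\rm (i)} A contact manifold with an open book of complexity $N$ has a diagram as in Theorem~\ref{thm:DGS} of size at most $CN^2$. This order of growth is attained by tight contact manifolds.

{\rm (ii)} If $(Y,\xi)$ has a contact cell decomposition with at most $t$ edges, whose $2$-cells have at most $t$ sides in total, then it has such a diagram of size at most $Ct^2$.
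\end{corollary}

\begin{remark}
Theorem~\ref{thm:DGS} has been refined in other ways. Etnyre, Kegel and Onaran \cite{EKO} bound the number of components, and Kegel, Stenhede and V\'ertesi \cite{KSV} give a complete set of moves between diagrams. Closest to our subject are the algorithms of Avdek \cite{Av} and Stenhede \cite{St}, which turn a given Dehn twist factorisation of $\phi$ into a diagram. We know of no earlier bound for the size in terms of $N$.

For smooth manifolds, Costantino and Thurston \cite{CT} found rational surgery diagrams with a number of crossings quadratic in the hyperbolic volume. Lackenby \cite{La} showed that this is sharp, and his theorem covers the case of Theorem~\ref{thm:sharp} where $N/k$ is bounded.

We do not compute our constants, and we do not claim that our diagrams have few components.
\end{remark}

\subsection*{The construction}
In Section~\ref{sec:arcs} we write the monodromy, after stabilisation, as a product of $m=O(k\log(2N/k))$ `layers' of Dehn twists, each of length $O(k)$. If all these curves were drawn along one spine of the page, any two layers could cross. In Section~\ref{sec:diagrams} we therefore stabilise again, so that each layer gets its own copy of the spine and the diagram spreads over a $k\times m$ rectangle. In Section~\ref{sec:single} we reduce any diagram, at linear cost, to one with a single $(+1)$-surgery. Section~\ref{sec:lower} contains the lower bounds.

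\section{Arc bases and Dehn twist factorisations}\label{sec:arcs}

Let $T$ be a one-holed torus with two disjoint intervals in its boundary, called left and right. Glue $g$ copies in a row along these intervals to obtain a surface $S_g=T_1\cup\dots\cup T_g$. Fix a spine of $T$ with one free end on each interval and all other vertices trivalent. Its copies form a trivalent spine $G$ of $S_g$, once the two outermost ends have been removed. We write $\tau_\gamma$ for the right-handed Dehn twist along $\gamma$.

\begin{definition}
A {\em layer} is a product $\tau_{\gamma_1}^{d_1}\cdots\tau_{\gamma_p}^{d_p}$, where the $\gamma_i\subset S_g$ are non-contractible simple closed curves that together run over each edge of $G$ at most $q$ times. Here $q$ is a universal constant, large enough for Lemma~\ref{lem:layer}.
\end{definition}

The aim of this section is the following statement.

\begin{proposition}\label{prop:layers}
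In the situation of Theorem~\ref{thm:main}, $(Y,\xi)$ is supported by an open book $(S_g,w_1\cdots w_m)$, where $g\leq k+1$, the $w_i$ are layers, and $m\leq Ck\log(2N/k)$. The absolute values of all exponents add up to at most $C(gm+N)$.
\end{proposition}

\subsection*{Markings}
Let $\Sigma$ be a surface of genus $g\geq2$ with connected boundary, and identify $\partial\Sigma$ with $\partial S_g$. Let $I_0\subset\partial\Sigma$ be the left interval of $T_1$, and $J=\partial\Sigma-I_0$. Arcs will have their endpoints in $I_0$ and are taken up to isotopies that keep them there.

A set of $2g$ disjoint arcs is a basis if and only if it gives a basis of $H_1(\Sigma,\partial\Sigma;\Z_2)$. Two disjoint arcs are {\em linked} if their endpoints alternate on $I_0$. For a basis $B$, the matrix over $\Z_2$ that records which arcs are linked represents the intersection form of $\Sigma$. Hence it is nonsingular.

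Choose a linked pair $P_1\subset B$. A regular neighbourhood $Q_1$ of $I_0\cup P_1$ is a one-holed torus, cut off by a single arc $I_1$. The other arcs of $B$, without their end segments in $Q_1$, form a basis of the remaining surface, with $I_1$ in the role of $I_0$. So we can choose a pair $P_2$ linked on $I_1$, and so on, as in the classical reduction of a surface to normal form. We call $(P_1,\dots,P_g)$ a {\em pairing} of $B$. It splits $\Sigma$ into one-holed tori $Q_1,\dots,Q_g$.

Fix a linked pair of arcs in $T$ with endpoints on the left interval. There is a diffeomorphism $\mu\colon S_g\to\Sigma$, equal to the identity on the boundary, which up to isotopy takes each $T_j$ with its pair to $Q_j$ with the truncated pair $P_j$. It is unique up to isotopy, because $P_j$ cuts $Q_j$ into a disc. We call $\mu$ the {\em marking} of the pairing. The image of the pairing under a mapping class $\phi$ has marking $\phi\mu$.

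\subsection*{Moves}
Let $x$ be an oriented arc with a chosen side, disjoint from a family of disjoint arcs. Take the endpoint of the family that is nearest in $I_0$ to the initial point of $x$ on the chosen side, and push it along $x$ to the other end. Doing this $r$ times in succession is a {\em slide of length $r$ along $x$}. The slide is {\em short} if no endpoint is pushed twice. Let $\delta_x$ be the closed curve formed by $x$ and the segment of $I_0$ between its endpoints. We use three {\em moves} on a basis $B$.
\begin{itemize}
\item An {\em exchange} replaces one arc of $B$ by an arc disjoint from $B$, in such a way that the result is a basis.
\item A {\em short slide} along an arc $x\in B$ is applied to the other arcs of $B$.
\item A {\em twist} replaces $B$ by $\tau_{\delta_x}^d(B)$, where $x$ is disjoint from $B$ and $d\in\Z$.
\end{itemize}
The {\em total twisting} of a sequence of moves is the sum of the numbers $|d|$.

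\begin{lemma}\label{lem:layer}
{\rm (i)} Let $B'$ be obtained from $B$ by a move. For every pairing of $B$ there is a pairing of $B'$ such that the change of marking $\mu^{-1}\mu'$ is a layer. For a twist this layer is a single $d$-th power. Otherwise all its exponents are $\pm1$.

{\rm (ii)} For two pairings of the same basis, $\mu^{-1}\mu'$ is a product of at most $g$ layers with exponents $\pm1$.
\end{lemma}

\begin{proof}
The four arcs of $P_j\cup P_{j+1}$ give a basis of $Q_j\cup Q_{j+1}$. Any two of them that are linked on $I_{j-1}$ can serve as a new $P_j$, with the other two as $P_{j+1}$. This changes the marking by a mapping class of $T_j\cup T_{j+1}=S_2$. That class depends only on the order of the eight endpoints on $I_{j-1}$ and on the two pairs in question, so it lies in a fixed finite set. Factor each element of this set into Dehn twists once and for all. Then a sequence of such changes that uses each index $j$ a bounded number of times gives a layer.

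The linking matrix of the four arcs is alternating and nonsingular. So each of them is linked with another one, and any three of them contain a linked pair. Hence a given arc can be moved from $P_{j+1}$ to $P_j$, or from $P_j$ to $P_{j+1}$. In particular, it can be brought into $P_1$ or into $P_g$ using each index at most once.

(i) For an exchange, bring the arc to be replaced into $P_g$. The move then affects only $Q_g$. There the new arc lies in the disc $Q_g-P_g$, which leaves finitely many possibilities.

For a short slide along $x$, arrange that $P_1=\{x,z\}$. The slide takes place in a small neighbourhood of $I_0\cup x$. It turns $z$ into another spanning arc of the annulus $Q_1-x$, and it changes nothing outside $Q_1$. So we get a pairing of $B'$ whose marking differs from $\mu$ only on $T_1$. Since the slide is short, there are again finitely many possibilities.

For a twist, take the image pairing, so that $\mu^{-1}\mu'=\tau_\gamma^d$ with $\gamma=\mu^{-1}(\delta_x)$. If the regular neighbourhoods are thin, $x$ meets each $Q_j$ in at most two arcs, and these lie in the disc $Q_j-P_j$. Thus there are finitely many possibilities for $\gamma\cap T_j$ up to isotopy, and $\gamma$ runs over each edge of $G$ a bounded number of times.

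(ii) Suppose that the two pairings agree before position $j$, and that the second has $\{x,y\}$ in position $j$. In the first, bring $x$ into $P_j$. Unless $y$ is now there too, bring $y$ into $P_{j+1}$ and then make $\{x,y\}$ the $j$-th pair. This costs one layer.
\end{proof}

\begin{lemma}\label{lem:slide}
Suppose that either $x\in B$, or $x$ is a separating arc disjoint from $B$ which does not cut off a disc containing $J$. Then a slide of length $r$ along $x$ can be effected by at most six moves of total twisting at most $r$.
\end{lemma}

\begin{proof}
In $\Sigma$ cut along $x$, the slide rotates the endpoints on one of the two boundary circles. If this circle contains $J$, the slide is short. Otherwise the circle is parallel to $\delta_x$, and each full turn has the effect of $\tau_{\delta_x}^{\pm1}$. After one twist we may therefore assume that the slide is short. This settles the case $x\in B$.

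Let $x$ be separating. If it cuts off a disc, this disc contains neither $J$ nor an arc of $B$, and $B$ changes only by an isotopy. Otherwise let $\Sigma^-$ be the part of $\Sigma$ opposite to the chosen side of $x$. It has positive genus, and $B$ cuts it into a polygon, one side of which is $x$. Let $y\in B$ be the arc that gives the next side beyond the initial point of $x$.

Choose disjoint arcs $x_1,x_2$ in this polygon as follows. The arc $x_1$ starts next to the initial point of $x$ and cuts off only the side $y$. The arc $x_2$ starts next to the terminal point of $x_1$ and ends next to that of $x$. The slide along $x$ is isotopic to a short slide along $x_1$ followed by one along $x_2$, and these move neither $y$ nor the $x_i$. Since $[x]=0$, we have $[x_1]=[x_2]=[y]$ modulo~$2$. So we can exchange $y$ for $x_1$, slide along $x_1$, exchange $x_1$ for $x_2$, slide along $x_2$, and exchange $x_2$ for $y$.
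\end{proof}

\subsection*{From intersection points to moves}
The procedure in the next proof is a form of Rauzy induction. Logarithmic counts of this kind are due to Agol, Hass and Thurston \cite{AHT} and to Erickson and Nayyeri \cite{EN}. What matters here is that a whole phase of the procedure costs a bounded number of moves.

\begin{lemma}\label{lem:zip}
Let $\Sigma$ be obtained from a connected surface $\Sigma_0$ by attaching bands, with $J$ on a side of one of them. Let $e$ be the set of their cocores. If $a$ and $b$ are bases of $\Sigma_0$ with $n$ transverse intersection points, then $a\cup e$ can be turned into $b\cup e$ by at most $Cg\log(2+n/g)$ moves of total twisting at most~$n$.
\end{lemma}

\begin{proof}
Remove all bigons. In each arc of $a$ choose a proper initial segment, called a {\em slit}, which contains all its intersections with $b$. We identify $\Sigma$, cut open along the slits, with $\Sigma$ by pushing the slits back into the boundary. What is left of $a$ then becomes $a$ again. The set $b\cup e$ falls into at most $n+2g$ disjoint arcs, called {\em strands}, which miss $a$. We shall shorten the slits, one after the other, until the strands are $b\cup e$. At each stage the strands span $H_1(\Sigma,\partial\Sigma;\Z_2)$, since every arc of $b\cup e$ is a sum of strands.

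Initially, collect the strands that join the same two sides of slits into a {\em bundle}. Each strand with an endpoint on the original boundary forms a bundle by itself. The strands of $b$ are disjoint chords of the polygon $\Sigma_0-a$, so there are at most $Cg$ bundles, and each consists of parallel strands with consecutive ends. The {\em weight} of a bundle is the number of its strands.

Two bundles end at the tip of the current slit, one on each side. They are different, for otherwise the innermost strand would be a closed component of $b$. Call the heavier one the {\em winner} and the other the {\em loser}, breaking ties arbitrarily. A {\em step} shortens the slit past as many points of $b$ as the loser has strands. The strands of the loser are thereby prolonged by strands of the winner. The weight of the winner drops by that of the loser, and the other weights do not change. The winner {\em dies} if its weight becomes zero. Otherwise it still ends at the tip.

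A {\em run} is a maximal sequence of steps on one slit in which no bundle dies before the last step. There are at most $Cg$ runs. A {\em phase} is a maximal sequence of consecutive steps of a run with the same winner.

Represent each bundle by an arc parallel to its strands. We maintain a basis among these arcs. The first one is reached from $a\cup e$ by at most $2g$ exchanges. In a phase of $r$ steps with winner $x$, the other arcs undergo a slide of length $r$ along $x$. If $x$ is non-separating, we put it into the basis by at most one exchange. If $x$ is separating, then, since $x\subset\Sigma_0$, the side containing $J$ contains an arc of $e$ and is not a disc. In both cases Lemma~\ref{lem:slide} applies. If $x$ dies, at most one more exchange removes it from the basis. Thus a phase costs at most eight moves. The total twisting is at most the number of steps, which is at most $n$.

It remains to count phases. Consider a run with $p\geq3$ phases that removes $n'$ intersection points. Let the winner of the $j$-th phase have weight $u_j$ before it and $v_j$ after it, so that $v_j\geq1$ for $j<p$. This winner is the first loser of the next phase. Hence $v_{p-1}\leq n'$ and
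\[ u_{j+1}\geq v_j+v_{j+1}\geq2\sqrt{v_jv_{j+1}}. \]
Divide by $v_{j+1}$, take logarithms, and sum over $j=1,\dots,p-2$. This gives
\[ p\leq2+\frac12\log_2n'+\sum_{j=2}^{p-1}\log_2\frac{u_j}{v_j}. \]
Weights never increase. So the last term, summed over all runs, is at most the sum of the binary logarithms of the initial weights. The initial weights, and likewise the numbers $n'$, are at most $Cg$ positive integers with sum at most $n+2g$. By concavity of the logarithm there are at most $Cg\log(2+n/g)$ phases.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:layers}]
Stabilise the given open book positively along a boundary-parallel arc. This yields an open book $(\Sigma_0,\phi)$ with disconnected binding and $b_1(\Sigma_0)=k+1$, and a basis $a$ that meets $\phi(a)$ in at most $N$ interior points.

Choose arcs of $a$ that form a spanning tree on the set of boundary components, and stabilise along parallel copies of them. The new page $\Sigma$ has connected boundary and genus $2\leq g\leq k+1$. Its monodromy is $\phi\sigma$, where $\sigma$ is the product of the new twists. Choose $J$ and $e$ as in Lemma~\ref{lem:zip}.

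That lemma takes us from $a\cup e$ to $\phi(a\cup e)$. Each new twist changes only one cocore, and does so by an exchange. So at most $2g$ further moves lead to $\phi\sigma(a\cup e)$. Start with any pairing of $a\cup e$, with marking $\mu$. Apply Lemma~\ref{lem:layer}(i) to each move, and then use (ii) to reach the image of the initial pairing. The product of the successive changes of marking is $\mu^{-1}\phi\sigma\mu$. Since a layer has at most $Cg$ factors, all the stated bounds follow.
\end{proof}

\section{Surgery diagrams for open books}\label{sec:diagrams}

\subsection*{Spreading the layers}
Write $\Sigma_H$ for the oriented surface obtained by thickening a ribbon graph $H$.

\begin{proposition}\label{prop:spread}
If $w_1,\dots,w_m$ are layers, the contact manifold supported by $(S_g,w_1\cdots w_m)$ is also supported by an open book $(\Sigma_H,\Phi)$ with the following properties.
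\begin{itemize}
\item[(i)] $H$ has valence at most $3$ and at most $Cgm$ edges. It has a straight-line drawing in the plane in which each edge meets at most $C$ others.
\item[(ii)] $\Phi$ is a product of powers of Dehn twists along curves that together run over each edge at most $C$ times. The exponents are those of the $w_i$, together with at most $Cgm$ exponents equal to $1$.
\end{itemize}
\end{proposition}

\begin{proof}
We enlarge $H$ step by step, starting from $G$. At each stage $H$ contains a subdivided copy $A$ of $G$, giving an embedding $\iota\colon S_g\to\Sigma_H$. The product $w$ of the layers not yet treated occurs in the monodromy as a consecutive subword $\iota_*w$.

Let $f$ be an arc in $A$ with no trivalent vertex of $A$ in its interior, and let $A_0$ be the closure of $A-f$. Then $\Sigma_A$ is $\Sigma_{A_0}$ with a band attached. Move both feet of this band forward along disjoint intervals of the oriented boundary of $\Sigma_{A_0}$. At the new positions, chosen inside edges of $H$, attach a new edge $f'$ to $H$. Replace $A$ by $A_0\cup f'$ with its free ends pruned, and let $\iota'$ be the new embedding. We say that $f$ has been {\em rerouted}.

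The two bands and collars of the two intervals form an annulus, with core $s$, say. The feet occur in the order $f,f'$ on both intervals. Hence the rest of $\Sigma_{A_0}$ is attached to this annulus along one arc in each of its boundary circles. The bands $f$ and $f'$ join these two arcs by going round the annulus in opposite ways. It follows that $\iota'$ is isotopic to $\tau_s\iota$ or to $\tau_s^{-1}\iota$. Accordingly,
\[ \tau_s\cdot\iota_*w=\iota'_*w\cdot\tau_s\qquad\mbox{or}\qquad\iota_*w\cdot\tau_s=\tau_s\cdot\iota'_*w. \]
The curve $s$ runs once over the new band. So inserting $\tau_s$ anywhere in the monodromy is, up to conjugation, a positive stabilisation. We can therefore replace $\iota$ by $\iota'$ at the cost of one edge and one twist.

A {\em renewal} of $A$ is the following sequence of reroutings. First reroute a short arc in the middle of each edge, and call the new pieces fresh. Then treat each trivalent vertex $v$ in turn. Name its branches $f_1,f_2,f_3$ so that the foot of $f_1$ moves forward along $f_2$. Reroute the arc from $v$ to a point just inside the fresh piece of $f_1$, moving the foot at $v$ into the fresh piece of $f_2$. Now $v$ lies on an unbranched arc between the fresh pieces of $f_2$ and $f_3$. Reroute this arc, from just inside one fresh piece to just inside the other. After a renewal, $A$ consists entirely of edges created during that renewal.

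Now leave $w_1$ where it is, renew $A$, leave $w_2$ on the new copy, renew again, and so on. An edge created in the $i$-th renewal is used or subdivided only by $w_{i+1}$ and by a bounded number of reroutings in the $i$-th and $(i+1)$-st renewals. This proves (ii).

Give a vertex the label $(j,i)$ if it was created in the $i$-th renewal at the part of $G$ lying in $T_j$; the original vertices get $i=0$. Each label occurs a bounded number of times, and adjacent vertices have labels at bounded distance. Place the vertices generically near their labels in $\R^2$, after subdividing loops and multiple edges. This proves (i).
\end{proof}

\subsection*{Surgery along curves in a page}
Let $R$ be a compact, connected, oriented surface with boundary. Consider contact structures on $V=R\times[0,1]$, with corners rounded, for which $\partial V$ is convex with dividing set $\partial R\times\{1/2\}$. We use two results of Torisu \cite{To}. Up to isotopy, exactly one such structure is tight. And if both halves of an open book carry that structure, then the open book supports the contact structure.

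Some of our twist curves are null-homologous, so they cannot be made Legendrian inside a page. The following lemma gets round this.

\begin{lemma}\label{lem:tight}
Let $V$ be tight as above. Let $L\subset V$ be a Legendrian knot which, with its contact framing, is smoothly isotopic to a curve $\gamma\subset R\times\{1/2\}$ with the surface framing. Then the result $V(d)$ of contact $(-1/d)$-surgery on $L$ is tight for every $d\in\Z$.
\end{lemma}

\begin{proof}
The manifold $V$ embeds in the Stein fillable manifold supported by $(R,\mathrm{id})$. Contact $(-1)$-surgery preserves Stein fillability, so $V(d)$ is tight for $d\geq0$. We show that $V(d)$ is periodic in $d$.

Push the interior of the bottom face of $V$ inwards to a surface $S$ that contains $L$ as a copy of $\gamma$. Let $W\cong R\times[0,1]$ be the handlebody above $S$. Since $L$ has twisting number zero relative to $S$, we may assume that $\partial W$ is convex. Let $W(d)$ be the result of contact $(-1/d)$-surgery on a push-off of $L$ into $W$, so that $V(d)=(V-W)\cup W(d)$.

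There is a diffeomorphism $W(d)\to W$ which is the identity near $S$ and a power of $\tau_\gamma$ on the top face. It preserves the dividing set. By Giroux's flexibility theorem we may move the top face within a collar so that all $W(d)$ have the same characteristic foliation on the boundary. A handlebody with given convex boundary carries only finitely many tight contact structures up to isotopy, as one sees by cutting it along convex meridian discs \cite{Ho}. Hence, for some $0\leq i<j$, there is a contactomorphism $W(i)\to W(j)$ that is the identity near $S$.

On both sides perform contact $(1/r)$-surgery on a push-off of $L$ very close to $S$. By Lemma~\ref{lem:moves}(i) we get $W(i-r)\cong W(j-r)$ rel $S$ for every $r\in\Z$. So $V(d)$ is tight if and only if $V(d+j-i)$ is.
\end{proof}

\subsection*{Drawing the link}
We now place the twist curves near a Legendrian graph, following \cite{Av} and \cite{St}. These papers also discuss the ribbon surfaces used below.

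\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $(\Sigma_H,\Phi)$ be given by Propositions \ref{prop:layers} and~\ref{prop:spread}, and write $\Phi=\prod\tau_{\gamma_i}^{d_i}$. Read a generic straight-line drawing of $H$ as a front. An edge of slope $y_0$ lifts to a Legendrian segment in the plane $y=y_0$. At corners and vertices we join the lifts by segments parallel to the $y$-axis. Wherever the resulting cyclic order in the contact plane is wrong, let two edges change places just before the vertex. In this way $H$ becomes a polygonal Legendrian graph with at most $Cgm$ segments, and the front of each segment meets at most $C$ others.

Let $R\cong\Sigma_H$ be a thin ribbon of $H$, transverse to $\partial_z$. Its small vertical translates fill a neighbourhood $V=R\times[0,\varepsilon]$ with contact form $dt+\lambda$, where $\lambda$ vanishes along the edges of $H$.

Put a small standard meridian with coefficient $+1$, outside $V$, around each edge in the complement of a spanning tree. Surgery on these meridians gives a tight connected sum of copies of $S^1\times S^2$, see \cite{DGS}. For each of these edges there is a sphere that meets $V$ in the product of its cocore with $[0,\varepsilon]$. The remaining discs of these spheres cut the complement of $V$ into a ball, and each joins a cocore to itself. So $V$ is one half of an open book $(R,\mathrm{id})$, and both halves are tight.

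Next we realise each $\gamma=\gamma_i$ by a Legendrian knot $L_i$ as in Lemma~\ref{lem:tight}, arbitrarily close to $H\times\{t_i\}$. The levels $t_i$ are ordered like the factors of $\Phi$. Projection to the $(x,y)$-plane immerses $R$, so we may speak of polygons in $R$. Represent $\gamma$ by an embedded polygon very close to $H$, with a bounded number of sides for each passage along a segment of $H$. Then the integral of $\lambda$ over any subarc of $\gamma$ is small.

Suppose first that $[\gamma]\neq0$ in $H_1(R)$. Then $\gamma$ runs over some edge with non-zero algebraic multiplicity. Give all strands along this edge a common small triangular bump to one side, chosen so that $\int_\gamma\lambda=0$. The graph of $t=t_i-\int\lambda$ over $\gamma$ is then a closed Legendrian curve. Round the corners, readjust the bump, and call the result $L_i$. Its contact framing is given by $\partial_t$, as required.

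Now suppose that $\gamma$ bounds a subsurface $F\subset R$, necessarily of positive genus. Choose an edge whose cocore has non-zero intersection number with some curve in $F$, and let $\widetilde R\to R$ be the corresponding infinite cyclic cover. Then $\gamma$ lifts to a closed curve $\widetilde\gamma$. The components of the preimage of $F$ are non-compact, and those of the preimage of $R-F$ meet $\partial\widetilde R$. So $\widetilde\gamma$ bounds no compact subsurface, that is, $[\widetilde\gamma]\neq0$.

Give the chosen edge of $H$ a small bump. The periods of $\lambda$ on the modified graph are a non-zero multiple of the intersection numbers with the cocore. Therefore $t=t_i-\int\lambda$ embeds the infinite cyclic cover of this graph in $R\times\R$ as a Legendrian graph. If the bump is small, the finite part that carries $\widetilde\gamma$ is close to $H\times\{t_i\}$. Apply the previous construction to $\widetilde\gamma$ in a thin ribbon of that part. The resulting knot $L_i$ is isotopic to $\widetilde\gamma$, which is a graph over $\gamma$, and the isotopy respects the framing $\partial_t$.

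Perform contact $(-1/d_i)$-surgery on the $L_i$, one at a time. Smoothly, each surgery turns $V$ into a product again and inserts $\tau_{\gamma_i}^{d_i}$ into the monodromy. By Lemma~\ref{lem:tight} this product stays tight at each step. The other half is untouched. By Torisu's result the surgered manifold is supported by $(R,\Phi)$, so it is $(Y,\xi)$.

Finally we count, after a generic perturbation. The front of each side of each polygon is an arc of a parabola, and two such arcs cross at most twice. Each rounded corner contributes at most one cusp. Two fronts can meet only if the sides follow segments of $H$ whose fronts meet, and each segment is followed by at most $C$ sides. Each meridian adds at most $C$ crossings and two cusps. So the size is at most $Cgm\leq Ck^2\log(2N/k)$.
\end{proof}

\section{Reduction to a single $(+1)$-surgery}\label{sec:single}

As in \cite{DGS}, we use the theorem of Etnyre and Honda \cite{EH} that every $(Y,\xi)$ is obtained from any given overtwisted contact $3$-manifold by $(-1)$-surgery on a Legendrian link. That theorem gives no bound on the link, so we apply it only to two fixed models.

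A {\em standard ball} is the image of a hemisphere under a contactomorphism of $S^3$. Its complement is again a standard ball. By the contact disc theorem \cite[Section~2.6]{Ge}, any two contact embeddings of a standard ball into a connected contact manifold are contact isotopic.

\begin{lemma}\label{lem:merge}
Let $\Omega\subset\R^3$ be a box, and let $\Gamma$ consist of one or two parallel Legendrian segments that cross it. Let $D$ consist of a small standard meridian of each segment, with coefficient $1/2$. Let $D_0$ be an unknot in a small standard ball $E\subset\Omega-\Gamma$, either with $\tb=-2$ and coefficient $+1$, or with $\tb=-1$ and coefficient $1/2$. Then there is a Legendrian link $\Lambda\subset\Omega$ such that
\[ D\sim D_0\cup\Lambda(-1)\quad\mbox{rel }\Gamma\cup(S^3-\Omega). \]
In the second case we may assume that $D_0$ is a small standard meridian around a bundle of parallel strands of $\Lambda$.
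\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:moves}(ii) to the components of $D$. This gives $D\sim L(-1)\cup D_1$, where the components of $D_1$ lie in disjoint small balls that miss $\Gamma$. Move these balls into $E$ by a contact isotopy supported in $\Omega-\Gamma$.

Surgery on $D_0$ is overtwisted. In the first case this is shown in \cite{DGS}. In the second case the result is supported by the negative Hopf band. By \cite{EH} there is a link $\Lambda_1$ such that $D_0\cup\Lambda_1(-1)$ and $D_1$ give contactomorphic manifolds. By the disc theorem, applied to $S^3-E$, we may assume that $\Lambda_1\subset E$ and that this is an equivalence rel $S^3-E$. Let $\Lambda$ be the union of $\Lambda_1$ and the image of $L$ under this equivalence. Here we use that Legendrian links can be pushed out of the surgery tori, which are standard neighbourhoods of Legendrian knots.

For the last statement, identify the complement of the unknot $D_0$ with $J^1(S^1)$, in such a way that $D_0$ is a standard meridian of the zero section \cite{DG10}. By a compactly supported contact isotopy, shrink the ball $S^3-E$ and move it, together with all cusps and crossings of $\Lambda$, over a short interval of $S^1$. Then compress everything towards the zero section. Outside that interval $\Lambda$ is now a bundle of parallel strands, encircled by $D_0$. Shrink $D_0$ to a small meridian of this bundle, and move a small ball around it into the original $E$. The disc theorem, applied outside that small ball, returns $S^3-E$ to its original position.
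\end{proof}

\begin{proposition}\label{prop:single}
A non-empty diagram of size $s$ with coefficients $1/d_i$ is equivalent to a diagram as in Theorem~\ref{thm:DGS} of size at most $C(s+\sum|d_i|)$.
\end{proposition}

\begin{proof}
First we reach a $(\pm1)$-diagram. By Lemma~\ref{lem:moves}(ii) we may assume that each coefficient $1/d\neq-1$ sits on a small meridian of a single strand. If $d\leq-2$, another application of (ii) passes to a smaller meridian and lowers $|d|$ by one. If $d\geq2$, split off two push-offs with coefficient $+1$, and apply (ii) to what is left, if anything. This also lowers $|d|$ by one. Each step adds a bounded number of crossings and cusps.

We may assume that some coefficient is $+1$, since a cancelling pair can be added. Apply (ii) to all such components. We obtain a diagram of size $s'\leq C(s+\sum|d_i|)$ in which all coefficients are $-1$, except for small meridians $U_1,\dots,U_p$ of single strands, with coefficient $1/2$.

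Regard the front as a planar graph whose vertices are the crossings and cusps. Make it connected by adding a horizontal line above it and a steep segment going up from the top of each connected piece. The boundary of a thin neighbourhood of a spanning tree gives an embedded path $\rho$ that passes close to every $U_i$. It has at most $Cs'$ crossings with the front and at most $Cs'$ changes of horizontal direction. Number the $U_i$ in their order along $\rho$.

Fix a diagram given by Lemma~\ref{lem:merge} for two segments and the second kind of $D_0$. Let $r$ be the number of strands in its bundle. The equivalence is the identity near $\Gamma$, so it remains valid when a segment of $\Gamma$ is replaced by many close parallel copies. This replacement does not change $r$. Thus two neighbouring meridians with coefficient $1/2$, each around at most $r+1$ parallel strands, can be {\em merged} into one around $r$ strands, at bounded cost.

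Drag $U_1$, with the strand through it, along $\rho$ to $U_2$, and merge them. Drag the new meridian with its $r$ strands on to $U_3$, merge again, and so on. Dragging is a Legendrian isotopy. One creates a cusp in the bundle by a first Reidemeister move, pulls it along $\rho$ by second moves, and lets the meridian follow. At each change of direction one creates a new cusp. Each crossing and each change of direction of $\rho$ adds a bounded amount to the size, so the total cost is at most $Cs'$.

In the end one meridian with coefficient $1/2$ is left. Remove it by Lemma~\ref{lem:merge} for one segment and the first kind of $D_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By Propositions \ref{prop:layers} and~\ref{prop:spread}, the diagram constructed for part (a) has $s+\sum|d_i|\leq C(gm+N)$. Apply Proposition~\ref{prop:single}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

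Our examples are long cyclic chains of expanders. Lackenby's inequality \cite{La} involves the Cheeger constant of the whole manifold and does not detect the length of such a chain. We use planar separators, as he does, and localise the argument by straightening simplices, in the spirit of Gromov and Guth \cite{GG}.

\subsection*{The examples}
By Agol \cite{Ag}, there is a closed hyperbolic $3$-manifold $M$ that fibres over the circle and whose fundamental group maps onto a non-abelian free group. The image of the fibre group is non-trivial, normal and finitely generated, so it has finite index. Passing to a finite cover, we obtain a homomorphism from $\pi_1(M)$ to the free group of rank two which is onto already on the group of the fibre $F$.

For all large $m$ there is a pair of permutations of $m$ points whose graph is an expander, with expansion constant independent of $m$ \cite{HLW}. Let $M_m\to M$ be the corresponding $m$-fold cover, and let $X_m$ be $M_m$ cut along its fibre. Functions of bounded variation on $X_m$ satisfy
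\begin{equation}\label{eq:poincare}
\int_{X_m}|u-\overline u|\leq C\int_{X_m}|\nabla u|,
\end{equation}
where $\overline u$ is the mean of $u$. Indeed, lift a fixed finite covering of $M$ cut along $F$ by balls and half-balls. The Poincar\'e inequality holds uniformly on the lifts and on unions of two overlapping lifts. Their intersection graph is an expander, so the discrete Poincar\'e inequality applies to the means of $u$ over the lifts. Together these inequalities give \eqref{eq:poincare}.

Let $Y_{m,d}$ be the $d$-fold cyclic cover of $M_m$. It is a closed hyperbolic manifold made up of $d$ isometric copies of $X_m$, which we call {\em blocks}.

\begin{proposition}\label{prop:lower}
There is an $m_0$ such that, for $m\geq m_0$ and $d\geq1$, every rational surgery diagram of $Y_{m,d}$ has at least $cm^2d$ crossings.
\end{proposition}

\begin{proof}
Write $Y=Y_{m,d}$ and consider a diagram with $n$ crossings. Since $Y$ is prime and hyperbolic, we may assume that the projection is a connected graph and that $n\geq1$. The dual graph divides $S^2$ into squares, one for each crossing $v$. Regarding $S^3$ as the suspension of $S^2$, we get a decomposition of the link exterior into copies $Z_v$ of one fixed piece. Triangulate them compatibly, with at most $C$ tetrahedra each. Two different pieces share a triangle only if their crossings are adjacent. Extend the triangulation over the surgery tori in any way.

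Each lift of a surgery torus to the universal cover $\mathbb H^3$ has cyclic or trivial stabiliser, and this stabiliser preserves a geodesic. Map the vertices of the lifted triangulation equivariantly to $\mathbb H^3$, sending those in each such lift to its geodesic. Extend by straight simplices. This gives a map $f\colon Y\to Y$ homotopic to the identity. The surgery tori have at most one-dimensional image. Every straight triangle has area at most $\pi$, and every straight tetrahedron has volume at most $2$.

Let $\omega_j(v)$ be the total volume of the tetrahedra plus the total area of the triangles of $Z_v$, measured under $f$, with multiplicity, in the interior of the $j$-th block. Then $\sum_j\omega_j(v)\leq C$. So there is a block $X$ for which $\omega=\omega_j$ satisfies $\sum_v\omega(v)\leq Cn/d$.

Take a rooted spanning tree of the projection, and repeatedly cut off a minimal branch of $\omega$-weight at least $1$. This divides the crossings into connected clusters. Each has weight at most $C$, because valences are at most $4$. All but one have weight at least $1$, so their number $p$ is at most $1+Cn/d$. Contracting the clusters gives a planar graph. Apply the separator theorem of Lipton and Tarjan \cite{LT} to it recursively, listing each separator before the two parts. This orders the clusters so that, in every initial segment, at most $C\sqrt p$ of them have a neighbour outside that segment.

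For an initial segment, let $Z$ be the union of its pieces, and let $u(y)$ be the signed number of points of $f^{-1}(y)\cap Z$. This integer-valued function is defined almost everywhere on $X$. Its variation is bounded by the area of $f(\partial Z)$ in $X$, so $\int_X|\nabla u|\leq C\sqrt p$.

For the empty segment $u=0$, and for the full segment $u=\deg f=1$. Adding a cluster changes $\overline u$ by at most $C/m$. For large $m$, some segment therefore has $1/3\leq\overline u\leq2/3$, and then $|u-\overline u|\geq1/3$ almost everywhere. Now \eqref{eq:poincare} gives
\[ cm\leq\sqrt p\leq\sqrt{1+Cn/d}, \]
which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(a) Let $\psi$ be the monodromy of $M$, chosen to be the identity on a disc. Let $\Sigma$ be $F$ with two holes cut in this disc, and let $\tau_1,\tau_2$ be the boundary twists. The open book $(\Sigma,\psi^d\tau_1\tau_2^{-1})$ is obtained from the mapping torus of $\psi^d$ by surgeries with coefficients $+1$ and $-1$ on two parallel sections. These surgeries cancel, so it is an open book of that mapping torus. A fixed basis $a$ meets its image in a number of points that grows at most exponentially in $d$.

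This open book lifts to the $m$-fold cover $Y_{m,d}$. The preimage of $a$ contains a basis of the lifted page. So there is a constant $A\geq2$ such that the lifted open book has $b_1\leq Am$ and complexity at most $A^dm$. Take
\[ m=\lfloor k/A\rfloor,\qquad d=1+\lfloor\log_A(N/k)\rfloor,\qquad k_0=Am_0, \]
and apply Proposition~\ref{prop:lower}.

(b) The annulus with $N$ right-handed twists has complexity at most $N$ and gives the lens space $L(N,1)$, up to orientation. In a $(\pm1)$-diagram of size $s$, the absolute values of the smooth framings add up to at most $s$. By Cha \cite{Ch2}, the surgered manifold then has a triangulation with at most $Cs$ tetrahedra. Cha \cite{Ch1} also showed that $L(N,1)$ needs at least $cN$ tetrahedra. Hence $s\geq cN$. (For $N=1$ use the trivial monodromy.)

For $k<k_0$ this proves (b), since then $k^2\log(2N/k)\leq CN$. For $k\geq k_0$, take whichever of the two examples gives the larger bound.
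\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:square}]
(i) The upper bound holds because $k^2\log(2N/k)\leq N^2$ for $k\leq N$. For the lower bound, perturb the fibration of $M$ to a universally tight contact structure \cite{ET}, and lift a supporting open book to $M_m=Y_{m,1}$. The lifted structure is tight and the complexity is at most $Cm$. By Proposition~\ref{prop:lower}, every diagram has size at least $cm^2$.

(ii) The ribbon of the $1$-skeleton is a page of a supporting open book, with $k\leq t$. The binding divides the boundary of each $2$-cell into an arc in the page and its image under the monodromy $\phi$, and these arcs contain a basis $a$, see \cite{Gi}, \cite{Et}. Let $b$ be a basis of cocores of edges. Both $a$ and $\phi(a)$ meet $b$ in at most $t$ points. In the proof of Proposition~\ref{prop:layers}, apply Lemma~\ref{lem:zip} twice, passing from $a$ to $b$ and from $b$ to $\phi(a)$. The rest of the construction is unchanged, and it gives a diagram of size at most $C(t+k^2\log(2t/k))\leq Ct^2$.
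\end{proof}

\end{document}
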